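# A short proof of the Hopf center and cocenter exact sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirvasitu and Kasprzak showed that the Hopf center and the Hopf cocenter of a Hopf algebra give exact sequences satisfying faithful (co)flatness. We give a short proof from textbook facts. It applies to every central Hopf subalgebra and every cocentral Hopf quotient, over any field, with no assumption on the antipode. The cocentral case rests on one injective hull. The central case rests on the dual argument at one minimal prime.

## 1. Introduction

Let $H$ be a Hopf algebra over a field $k$. We write $\Delta(x)=x_1\otimes x_2$, and $X^+=X\cap\ker\varepsilon$ for $X\subseteq H$. Let $C\subseteq H$ be a Hopf subalgebra and $\pi:H\to B$ a surjective Hopf algebra map. Following [AD], the sequence $k\to C\to H\to B\to k$ is *exact* if
$$\ker\pi=HC^+\qquad\text{and}\qquad C=\{x\in H:\pi(x_1)\otimes x_2=1\otimes x\}.$$

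A Hopf algebra map $\pi$ is *cocentral* if $x_1\otimes\pi(x_2)=x_2\otimes\pi(x_1)$ for all $x$. Andruskiewitsch [A] introduced the *Hopf center*, which is the largest central Hopf subalgebra, and the *Hopf cocenter*, which is the universal cocentral quotient.

**Theorem.** *Let $H$ be any Hopf algebra over any field.*

**(A)** *Let $\pi:H\to B$ be a surjective cocentral Hopf algebra map, and put $C=\{x:\pi(x_1)\otimes x_2=1\otimes x\}$. Then $C$ is a Hopf subalgebra and*
$$k\to C\to H\to B\to k$$
*is exact. On both sides, $H$ is faithfully coflat over $B$ and is a projective generator, hence faithfully flat, over $C$.*

**(B)** *Let $Z\subseteq H$ be a central Hopf subalgebra, and put $Q=H/HZ^+$. Then*
$$k\to Z\to H\to Q\to k$$
*is exact. On both sides, $H$ is faithfully flat over $Z$ and faithfully coflat over $Q$.*

Taking $B$ to be the Hopf cocenter and $Z$ the Hopf center gives the main result of Chirvasitu and Kasprzak [CK, Theorem 2.5, Corollary 5.4, Theorem 5.6]. They assume that $k$ is algebraically closed and, for the center, that the antipode is bijective. Section 5 also gives a short proof of their description of the Hopf center [CK, Theorems 2.2 and 2.11].

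### Previous results

**The cocenter.** The only earlier proof I know for general $H$ is that of [CK]. It derives exactness from the universal property of the cocenter, using the adjoint coaction. For (co)flatness it builds a universal grading group from the blocks of the comodule category and compares its group algebra with the cocenter. It then shows that the two Hopf kernels have the same coradical, and applies Radford's freeness theorem [R] and Takeuchi's two equivalence theorems [T].

**The center.** Here [CK] quotes flatness from Arkhipov and Gaitsgory [AG, Proposition 3.12], which treats commutative Hopf subalgebras over $\mathbb C$. Skryabin has since shown that every nonsemisimple finite-dimensional Hopf algebra embeds in a Hopf algebra that is not flat over it [Sk2, Theorem 0.1]. Commutativity of $Z$ is therefore not enough in positive characteristic. The best results I know give faithful flatness over a central $Z$ in the following cases:

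- $H$ is noetherian, or $Z$ is finite-dimensional (Schneider [Sc]).
- $Z$ is geometrically reduced (Skryabin [Sk2, Theorem 0.3]). This is deduced from a theorem on semiprime noetherian Hopf subalgebras of finite global dimension.
- $H$ is weakly finite (Skryabin [Sk2, Theorem 5.4]).

### What is new

The proof of (A) applies one elementary lemma to the comodule $\ker\pi$, and this gives exactness and faithful coflatness together. It needs no grading group, block decomposition, adjoint coaction or universal property. It does not invoke the theorems of Radford or Takeuchi.

The proof of (B) uses the dual lemma. It needs no smoothness, global dimension or structure theory of group schemes, and it is the same in every characteristic. In particular it covers the case of positive characteristic, which the citation in [CK] does not. I know no earlier complete proof of (B) without extra hypotheses.

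Several ingredients are classical, and are reproved below.

- The isomorphisms (2) and (3) are standard tensor identities, and the passage from flatness to coflatness in (B) is Takeuchi's [T].
- The direct summand argument ending the proof of (A) goes back to Masuoka and Wigner [MW]; see [Sk1, §2].
- For commutative rings, Lemma 2 is the known descent of flatness along an injection from an Artinian ring [St]. Lemma 1 is a coalgebra analogue.
- Propagating flatness from a single $H$-module is an idea found in [T, Theorem 1]. Our use of it imitates the classical argument by generic flatness and translation for algebraic groups.

## 2. Conventions

Unadorned tensor products are over $k$. Right coactions are written $v\mapsto v_0\otimes v_1$.

We use the following basic facts about comodules over a coalgebra $D$ [DNR, Chapter 2].

- Every comodule is a union of finite-dimensional subcomodules. In particular, a nonzero comodule has a simple subcomodule.
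- Subcomodules are the same as $D^*$-submodules.
- Injective hulls exist. The injective comodules are the direct summands of direct sums of copies of $D$.

For a right comodule $M$ and a left comodule $N$, the cotensor product $M\square_DN$ is the equalizer of the two coaction maps $M\otimes N\to M\otimes D\otimes N$. It commutes with direct sums, and cotensoring with $D$ is the identity. A comodule is *faithfully coflat* if cotensoring with it is exact and faithful.

Reversing both the multiplication and the comultiplication of $H$ gives a Hopf algebra with the same antipode $S$, whether or not $S$ is bijective. This preserves centrality and cocentrality and exchanges left and right. "By symmetry" always refers to this operation.

## 3. Cocentral quotients

Let $\pi:H\to B$ be surjective and cocentral, and write $\square=\square_B$. We regard $H$-comodules as $B$-comodules through $\pi$. For a right $B$-comodule $M$, the space $M\square H$ is a right $H$-comodule via $\mathrm{id}\otimes\Delta$. The map
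$$e=\mathrm{id}\otimes\varepsilon:M\square H\to M$$
is $B$-colinear and natural in $M$.

**Lemma 1.** *If $M\square H$ is an injective $H$-comodule, then $M$ is an injective $B$-comodule and $e(M\square H)=M$.*

*Proof.* First, every simple right $H$-comodule $V$ is semisimple over $B$. Indeed, cocentrality makes the operators $v\mapsto v_0f(\pi(v_1))$, for $f\in B^*$, $H$-colinear. So $B^*$ acts through a subalgebra of the finite-dimensional division algebra $\operatorname{End}^H(V)$, and such a subalgebra is itself a division algebra.

Now let $E$ be an injective hull of $M$, and let $V$ be a simple $H$-subcomodule of $E\square H$. Then $e(V)$ is a semisimple subcomodule of $E$. Since $M$ is essential in $E$, we have $e(V)\subseteq M$. Hence every $v\in V$ satisfies
$$v=e(v_0)\otimes v_1\in(M\otimes H)\cap(E\square H)=M\square H.$$
Thus $M\square H$ contains every simple subcomodule of $E\square H$. Being injective, it has a complement in $E\square H$, and this complement must be zero. So $M\square H=E\square H$.

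The map $e:B\square H\to B$ is onto, because it sends $\pi(h_1)\otimes h_2$ to $\pi(h)$. Since $E$ is a summand of a direct sum of copies of $B$, the map $e:E\square H\to E$ is also onto. Therefore
$$E=e(E\square H)=e(M\square H)\subseteq M.\qquad\blacksquare$$

### Proof of (A)

**Step 1: $C$ is a Hopf subalgebra.** By cocentrality,
$$C=\{x:\pi(x_1)\otimes x_2=1\otimes x\}=\{x:x_1\otimes\pi(x_2)=x\otimes1\}.\tag{1}$$
This is a subalgebra. The first description gives $\Delta C\subseteq C\otimes H$ and the second gives $\Delta C\subseteq H\otimes C$, so $C$ is a subcoalgebra. For $x\in C$ we have
$$(\mathrm{id}\otimes\pi)\Delta S(x)=S(x_2)\otimes S(\pi(x_1))=S(x)\otimes1,$$
so $S(x)\in C$.

**Step 2: the tensor identity.** Put $K=\ker\pi$, and let $M$ be either $H$ or $K$. In both cases $M$ is an ideal and a right $B$-subcomodule of $H$. We claim that
$$(M\cap C)\otimes H\longrightarrow M\square H,\qquad c\otimes h\mapsto ch_1\otimes h_2\tag{2}$$
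is an isomorphism of right $H$-comodules and left $C$-modules.

The map visibly respects both structures, and it lands in $M\square H$ by (1). The same formula defines a bijection of $M\otimes H$, with inverse $m\otimes h\mapsto mS(h_1)\otimes h_2$. It remains to check that this inverse sends $M\square H$ into $C\otimes H$.

Let $\sum m\otimes h\in M\square H$, so that $\sum m_1\otimes\pi(m_2)\otimes h=\sum m\otimes\pi(h_1)\otimes h_2$. Applying the right $B$-coaction to the first factor of $\sum mS(h_1)\otimes h_2$ gives
$$\begin{aligned}
\sum m_1S(h_2)\otimes\pi(m_2S(h_1))\otimes h_3
&=\sum mS(h_3)\otimes\pi(h_1S(h_2))\otimes h_4\\
&=\sum mS(h_1)\otimes1\otimes h_2.
\end{aligned}$$
By (1), this proves the claim.

**Step 3: exactness and faithful coflatness.** By (2), $K\square H\cong C^+\otimes H$ is an injective $H$-comodule. Lemma 1 shows that $K$ is injective over $B$ and that
$$K=e(K\square H)=C^+H.$$
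The sequence $0\to K\to H\to B\to0$ of right $B$-comodules therefore splits. Thus *$B$ is a summand of $H$, and $H\cong K\oplus B$ is a summand of a direct sum of copies of $B$.* The first fact makes $H\square-$ faithful, and the second makes it exact.

By symmetry, $K=HC^+$ and the same two facts hold for left $B$-comodules. This proves exactness, and faithful coflatness on both sides.

**Step 4: faithful flatness.** Regard $H\square-$ as a functor from left $B$-comodules to left $C$-modules. It preserves direct sums and sends $B$ to $H$. By (2), it sends $H$ to the nonzero free module $C\otimes H$.

Apply this functor to the two facts in Step 3. We find that $H$ is a summand of $C\otimes H$, and that $C\otimes H$ is a summand of a direct sum of copies of $H$. So $H$ is a projective generator as a left $C$-module. By symmetry it is also one as a right $C$-module. $\blacksquare$

## 4. Central subalgebras

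The following lemma is dual to Lemma 1.

**Lemma 2.** *Let $R$ be a central subring of a ring $T$, and suppose that $R$ is local with nilpotent maximal ideal $\mathfrak m$. If $M$ is an $R$-module and $M\otimes_RT$ is a projective right $T$-module, then $M$ is free.*

*Proof.* Lift a basis of $M/M\mathfrak m$ to obtain a map $F\to M$ with $F$ free and with kernel $L\subseteq F\mathfrak m$. This map is onto because $\mathfrak m$ is nilpotent.

The kernel $L'$ of $F\otimes_RT\to M\otimes_RT$ is the image of $L\otimes_RT$. Since $\mathfrak m$ is central, $L'\subseteq(F\otimes_RT)\mathfrak m$. By projectivity $L'$ is a direct summand, and projecting onto it gives $L'=L'\mathfrak m$. Hence $L'=0$. As $F$ is free, the map $F\to F\otimes_RT$ is injective. It sends $L$ into $L'$, so $L=0$. $\blacksquare$

### Proof of (B)

Since $Z$ is a central Hopf subalgebra, $HZ^+$ is a Hopf ideal. Let $\pi:H\to Q$ be the quotient map.

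A *Hopf module* is a right $Z$-module and right $H$-comodule $M$ whose coaction sends $mz$ to $m_0z_1\otimes m_1z_2$. Both $H$ and $H/Z$ are Hopf modules.

**Step 1: the tensor identity.** Let $M$ be a Hopf module, $N$ a $Z$-module and $W$ a left $H$-module. Give $N\otimes W$ the diagonal action $z(n\otimes w)=z_1n\otimes z_2w$. There is a natural isomorphism
$$M\otimes_Z(N\otimes W)\cong(M\otimes_ZN)\otimes W,\qquad m\otimes(n\otimes w)\mapsto(m_0\otimes n)\otimes m_1w.\tag{3}$$
This map is well defined by the Hopf module condition. Its inverse is
$$(m\otimes n)\otimes w\mapsto m_0\otimes(n\otimes S(m_1)w).$$
The latter is well defined because it sends $(mz\otimes n)\otimes w$ to
$$\begin{aligned}
m_0z_1\otimes(n\otimes S(z_2)S(m_1)w)
&=m_0\otimes(z_1n\otimes z_2S(z_3)S(m_1)w)\\
&=m_0\otimes(zn\otimes S(m_1)w).
\end{aligned}$$
The antipode axioms show that the two maps are mutually inverse.

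**Step 2: every Hopf module $M$ is flat over $Z$.** We may assume that $Z$ is finitely generated. Indeed, $S^2=\mathrm{id}$ on the commutative Hopf algebra $Z$, so for each finite-dimensional subcoalgebra $D\subseteq Z$ the space $D+S(D)$ generates a Hopf subalgebra $Z'$. These $Z'$ have directed union $Z$, and $M\otimes_ZN=\varinjlim M\otimes_{Z'}N$. So flatness over every $Z'$ implies flatness over $Z$.

Choose a minimal prime $\mathfrak p$ of the noetherian ring $Z$, and put
$$R=Z_{\mathfrak p},\qquad T=H\otimes_ZR.$$
The maximal ideal of $R$ is nilpotent. Since localization is exact, $R$ is a central subring of $T$, and in particular $T\neq0$. By (3) with $(M,N,W)=(H,k,T)$,
$$T\otimes_RT\cong H\otimes_ZT\cong Q\otimes T$$
is a free right $T$-module. By Lemma 2, $T$ is free over $R$. As $R$ is a localization of $Z$, it follows that $T$ is a filtered colimit of free $Z$-modules.

For any $Z$-module $N$, the diagonal module $N\otimes Z$ is free. Indeed, $n\otimes z\mapsto z_1n\otimes z_2$ carries the action on the second factor to the diagonal action, and it has inverse $n\otimes z\mapsto S(z_1)n\otimes z_2$ because $Z$ is commutative. Passing to direct sums and filtered colimits, we see that *the diagonal module $N\otimes T$ is flat for every $N$.*

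Now let $N'\subseteq N$ be $Z$-modules. The exact sequence
$$0\to N'\otimes T\to N\otimes T\to(N/N')\otimes T\to0$$
has flat last term, so it remains exact after applying $M\otimes_Z-$. By (3), the map
$$(M\otimes_ZN')\otimes T\to(M\otimes_ZN)\otimes T$$
is injective. Since $T$ is a nonzero vector space, $M\otimes_ZN'\to M\otimes_ZN$ is injective. Thus $M$ is flat.

**Step 3: faithful flatness and exactness.** We return to arbitrary $Z$. By Step 2, both $H$ and $H/Z$ are flat. Flatness of $H/Z$ implies that
$$N\to H\otimes_ZN,\qquad n\mapsto1\otimes n\tag{4}$$
is injective for every $Z$-module $N$. So $H$ is faithfully flat over $Z$. The two sides agree because $Z$ is central.

Taking $(M,N,W)=(H,k,H)$ in (3) gives
$$H\otimes_ZH\cong Q\otimes H,\qquad x\otimes y\mapsto\pi(x_1)\otimes x_2y.\tag{5}$$
Suppose that $\pi(x_1)\otimes x_2=1\otimes x$. By (5), $x\otimes1=1\otimes x$ in $H\otimes_ZH$. Hence $1\otimes(x+Z)=0$ in $H\otimes_Z(H/Z)$, and (4) gives $x\in Z$. Conversely, every $x\in Z$ satisfies $\pi(x_1)\otimes x_2=1\otimes x$. This proves exactness.

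**Step 4: faithful coflatness.** Let $V$ be a right $Q$-comodule. The left $Q$-coaction on $H$ is $Z$-linear, $H$ is flat over $Z$, and (5) is left $Q$-colinear. Hence there are natural isomorphisms
$$(V\square_QH)\otimes_ZH\cong V\square_Q(H\otimes_ZH)\cong V\square_Q(Q\otimes H)\cong V\otimes H.$$
Both $-\otimes_ZH$ and $-\otimes H$ are exact and faithful, so $-\square_QH$ is exact and faithful. The other side follows by symmetry. $\blacksquare$

## 5. The Hopf center and cocenter

For completeness we construct the two objects to which [CK] applies the theorem. Their existence is due to [A] when the antipode is bijective, and is treated in general in [CK].

**Proposition** ([CK, Theorems 2.2 and 2.11]). *Let $\mathcal Z$ be the center of the algebra $H$. Then $\Delta^{-1}(H\otimes\mathcal Z)=\Delta^{-1}(\mathcal Z\otimes H)$, and this is the largest central Hopf subalgebra of $H$.*

*Proof.* Let $P$ be the subalgebra $\Delta^{-1}(H\otimes\mathcal Z)$. Applying $\varepsilon\otimes\mathrm{id}$ shows that $P\subseteq\mathcal Z$. So for $x\in P$, the element $\Delta(x)$ commutes with both $\Delta(H)$ and $1\otimes H$. It therefore commutes with every $h\otimes1=\Delta(h_1)(1\otimes S(h_2))$, which means that $\Delta(x)\in\mathcal Z\otimes H$. By symmetry, $P=\Delta^{-1}(\mathcal Z\otimes H)$.

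By coassociativity, the two descriptions give $\Delta P\subseteq H\otimes P$ and $\Delta P\subseteq P\otimes H$. Thus $P$ is a central subcoalgebra, and by definition it contains every central subcoalgebra. For $x\in P$ and $h\in H$,
$$S(x)h=S(x_1)\,h\,x_2S(x_3)=S(x_1)x_2\,h\,S(x_3)=hS(x).$$
So $S(P)$ is also a central subcoalgebra, and $S(P)\subseteq P$. $\blacksquare$

For the cocenter, put $d_f(x)=f(x_1)x_2-f(x_2)x_1$ for $f\in H^*$ and $x\in H$. Let $J$ be the span of these elements. It is a coideal, because
$$\varepsilon d_f=0,\qquad\Delta d_f=(d_f\otimes\mathrm{id}+\mathrm{id}\otimes d_f)\Delta.$$
A Hopf algebra map out of $H$ is cocentral exactly when it kills $J$. The ideal $I$ generated by $\sum_{n\ge0}S^n(J)$ is the smallest Hopf ideal containing $J$, so $H/I$ is the Hopf cocenter.

Part (A) with $B=H/I$ and part (B) with $Z=P$ give the two exact sequences of [CK], together with their faithful flatness and coflatness.

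## References

[A] N. Andruskiewitsch, *Notes on extensions of Hopf algebras*, Canad. J. Math. 48 (1996), 3–42.

[AD] N. Andruskiewitsch and J. Devoto, *Extensions of Hopf algebras*, Algebra i Analiz 7 (1995), 22–61.

[AG] S. Arkhipov and D. Gaitsgory, *Another realization of the category of modules over the small quantum group*, Adv. Math. 173 (2003), 114–143.

[CK] A. Chirvasitu and P. Kasprzak, *On the Hopf (co)center of a Hopf algebra*, arXiv:1512.03749.

[DNR] S. Dăscălescu, C. Năstăsescu and Ş. Raianu, *Hopf Algebras: An Introduction*, Marcel Dekker, 2001.

[MW] A. Masuoka and D. Wigner, *Faithful flatness of Hopf algebras*, J. Algebra 170 (1994), 156–164.

[R] D. E. Radford, *Pointed Hopf algebras are free over Hopf subalgebras*, J. Algebra 45 (1977), 266–273.

[Sc] H.-J. Schneider, *Some remarks on exact sequences of quantum groups*, Comm. Algebra 21 (1993), 3337–3357.

[Sk1] S. Skryabin, *On Takeuchi's correspondence*, arXiv:2501.06045.

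[Sk2] S. Skryabin, *Failure of flatness over finite-dimensional Hopf subalgebras*, arXiv:2506.16292.

[St] The Stacks Project, chapter *Commutative Algebra*, section *Flatness criteria over Artinian rings*.

[T] M. Takeuchi, *Relative Hopf modules—equivalences and freeness criteria*, J. Algebra 60 (1979), 452–471.
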